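# The Decays $\pi^0\to e^+e^-$, $\eta\to e^+e^-$ and $\eta\to\mu^+\mu^-$ at Two Loops and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract**

We obtain the complete two-loop amplitudes for $\pi^0\to e^+e^-$, $\eta\to e^+e^-$ and $\eta\to\mu^+\mu^-$ in chiral perturbation theory. We then show that, to all orders in the strong interaction, the difference of the two $\eta$ amplitudes is fixed by the singly virtual form factor, up to a small remainder. A 100% error in the doubly virtual function that enters this remainder changes the predicted $\eta\to e^+e^-$ rate by 0.2%. The new LHCb measurement of $\eta\to\mu^+\mu^-$ gives ${\rm Br}(\eta\to e^+e^-)=(5.13^{+0.14}_{-0.11}\pm0.03\pm0.01)\times10^{-9}$ for the favoured sign of the dispersive amplitude.

## 1. Introduction

This letter carries the chiral expansion of $P\to\ell^+\ell^-$, with $P=\pi^0$ or $\eta$, beyond leading order. Savage, Luke and Wise [1] showed that the leading amplitudes consist of a two-photon loop and a single counterterm. They fitted the counterterm to $\eta\to\mu^+\mu^-$ and predicted the two electron modes, with higher orders estimated at 25%. We improve on this in two ways. We calculate the whole of the next order, with pion and kaon loops and the full lepton mass dependence, eq. (2.7). We also replace the leading-order relation between the two $\eta$ modes by an exact one, eq. (3.4).

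Later chiral treatments [2] stayed at one loop in the strong interaction, although the two-loop QED correction is known [3]. Of the strong two-loop graphs, only the leading double logarithm for the $\pi^0$ has been calculated, by Husek, Kampf and Novotný [4]. Masjuan and Sanchez-Puertas [5] included polynomial terms of the form factor and gave a leading-logarithm formula for the electron–muon difference. Mass corrections for a general form factor were studied in [6].

The most precise predictions, ${\rm Br}(\pi^0\to e^+e^-)=6.25(3)\times10^{-8}$ [7] and ${\rm Br}(\eta\to e^+e^-)=5.37(4)\times10^{-9}$ [8], rest on dispersive reconstructions of the form factor with both photons off shell. For the $\eta$ that function has not been measured, and our relation needs only a rough bound on it. We take the use of massive photon propagators from [5,7], and the Wick rotation in the meson rest frame from [9].

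These corrections also matter elsewhere. The counterterm enters the light-by-light contribution to the muon magnetic moment [10], and the quark mass dependence is relevant to lattice calculations. A test of lepton universality in $\eta$ decay requires the hadronic difference between the two modes.

## 2. $\eta\to\mu^+\mu^-$

We work at lowest order in $\alpha$ and in the isospin limit, and keep the meson and the lepton mass $m$ general. Let $q$ and $p$ be their momenta, $s=q^2=M_P^2$ and $\beta=\sqrt{1-4m^2/s}$. In terms of the $P\gamma^*\gamma^*$ form factor, normalised to $\mathcal F(0,0)=1$, the rate is [5–8]

$$
\frac{{\rm Br}(P\to\ell^+\ell^-)}{{\rm Br}(P\to\gamma\gamma)}=2\beta\Big(\frac{\alpha m}{\pi M_P}\Big)^2|A|^2,\qquad
A[\mathcal F]=\frac{2i}{\pi^2s}\int d^4k\,\frac{[sk^2-(q\cdot k)^2]\,\mathcal F(t_1,t_2)}{t_1t_2\,[(p-k)^2-m^2]},
\tag{2.1}
$$

with $t_1=k^2$ and $t_2=(q-k)^2$. For $j=\pi,K$ define

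$$
N=\frac1{96\pi^2F^2},\quad L_j=\ln\frac{M_j^2}{\mu^2},\quad \lambda_j=6NM_j^2L_j,\quad \sigma_j(x)=\sqrt{1-4M_j^2/x},
$$

where $F$ is the decay constant in the chiral limit and $\mu$ is the subtraction point.

We use the known one-loop form factor [11]. The on-shell $P\gamma\gamma$ coupling is $1/F_P$ times a factor free of chiral logarithms. For both mesons,

$$
\mathcal F=1+f(t_1)+f(t_2),\qquad f(t)=bt+Nt^2\sum_j\int_{4M_j^2}^\infty\frac{\sigma_j^3\,dx}{x(x-t)},
\tag{2.2}
$$

and $b+N(L_\pi+L_K)$ is independent of the quark masses.

The counterterm of [1] couples $\bar\ell\gamma^\mu\gamma_5\ell$ to

$$
\chi_1{\rm Tr}\,Q^2(\Sigma^\dagger\partial_\mu\Sigma+\partial_\mu\Sigma\,\Sigma^\dagger)
+\chi_2{\rm Tr}(Q\Sigma^\dagger Q\partial_\mu\Sigma-Q\partial_\mu\Sigma^\dagger Q\Sigma),
$$

where the first operator has been written with definite parity. Since $Q={\rm diag}(1,0,0)-\frac13$, this is proportional to

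$$
\chi H_\mu+\chi'(J_\mu-H_\mu),\qquad
\begin{aligned}
J_\mu&=(\Sigma^\dagger\partial_\mu\Sigma+\partial_\mu\Sigma\,\Sigma^\dagger)_{11},\\
H_\mu&=\Sigma_{11}^*\partial_\mu\Sigma_{11}-\Sigma_{11}\partial_\mu\Sigma_{11}^*,
\end{aligned}
\tag{2.3}
$$

with $\chi:\chi'=(\chi_1+\chi_2):(\chi_1-2\chi_2)$. We normalise $\chi$ to be the tree contribution to $A$.

We renormalise the meson loop first. We then continue only the photon momentum in (2.1) to $4-2\epsilon$ dimensions and use $\overline{\rm MS}$ subtraction. This regulator acts outside the hadronic amplitude and so preserves its chiral Ward identities. The bare coupling is $3/(2\epsilon)+\chi$, as in [3,4], and the leading amplitude is

$$
A_0=\frac1\beta\Big[\frac{\ln^2y}4+\frac{\pi^2}{12}+{\rm Li}_2(-y)\Big]+\frac32\ln\frac{m^2}{\mu^2}-\frac52+\chi-i\pi h(s).
\tag{2.4}
$$

Here $y=(1-\beta)/(1+\beta)$ and

$$
h(t)=\int_0^1\frac{d\xi}{1-\beta_t^2\xi^2}=\frac1{2\beta_t}\ln\frac{1+\beta_t}{1-\beta_t},\qquad\beta_t^2=1-\frac{4m^2}t .
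\tag{2.5}
$$

To state the next order, let

$$
a=\frac{10m^2-s}6,\qquad T=a\ln\frac{m^2}{\mu^2}+\frac{s-13m^2}9,\qquad
\tau_\pi=\lambda_K,\qquad\tau_\eta=2\lambda_\pi-\lambda_K .
\tag{2.6}
$$

The amplitude through two loops is

$$
\boxed{\begin{aligned}
A={}&A_0+2bT+\chi'\tau_P+C_P+Cm^2\\
&-N\sum_{j=\pi,K}\Big\{(9M_j^2-a)L_j^2+\Big[(12\chi+3)M_j^2+\frac{23s-74m^2}{18}\Big]L_j+2\Phi_j\Big\}.
\end{aligned}}
\tag{2.7}
$$

The new counterterms are $C_P$, which is linear in the quark masses and independent of the lepton, and $C$, which is common to all modes. The loop function does not depend on $\mu$:

$$
\Phi_j=\int_{4M_j^2}^\infty dt\,\Big\{\sigma_j^3(t)\Big[\kappa(t)-\frac{m^2}t\Big(\frac53\ln\frac t{m^2}-\frac{17}{18}\Big)\Big]
-sW_j(t)\Big[\frac{h(t)}{t-s-i0}-\frac{\ln(t/m^2)}{2t}\Big]\Big\}.
\tag{2.8}
$$

Its integrand is elementary. With $\nu=t/m^2$ and $\theta=4M_j^2/t$,

$$
\begin{aligned}
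\kappa(t)&=\tfrac1{12}\big[(\nu^2+6\nu-18)\ln\nu-2(\nu+8)(\nu-4)h(t)-2\nu-15\big],\\
W_j(t)&=\sigma_j\Big(\frac13+\frac{47\theta}{12}+\frac{\theta^2}8\Big)-\frac{3\theta}2\Big(1+\frac\theta2-\frac{\theta^2}{24}\Big)\ln\frac{1+\sigma_j}{1-\sigma_j}.
\end{aligned}
\tag{2.9}
$$

We now derive (2.7). Three classes of graphs contribute: meson tadpoles on the vertex (2.3), the loop (2.1) with the form factor (2.2), and tree graphs. The tree graphs give $C_P+Cm^2$.

**Tadpoles.** The operator $J_\mu$ is an axial current, so its matrix element is proportional to $F_P$. Dividing by the $P\gamma\gamma$ coupling gives the factor $(F_P/F)^2$. Up to analytic terms this is $1-2\lambda_\pi-\lambda_K$ for the $\pi^0$ and $1-3\lambda_K$ for the $\eta$ [12].

With $\Sigma=e^{i\phi}$, both currents begin with $2i\partial_\mu\phi_{11}$. The cubic terms of their difference that contain a diagonal field are

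$$
J_\mu-H_\mu=i\sum_{n=2,3}|\phi_{1n}|^2\,\partial_\mu(\phi_{11}+\phi_{nn}).
$$

The contractions are $\langle|\phi_{12}|^2\rangle=2\lambda_\pi$ and $\langle|\phi_{13}|^2\rangle=2\lambda_K$. Taking $\phi\propto{\rm diag}(1,-1,0)$ or ${\rm diag}(1,1,-2)$, we find that $J_\mu-H_\mu$ contributes $\tau_P$. Hence $H_\mu$ has the same logarithms for both mesons, and this class gives

$$
\Big(\frac3{2\epsilon}+\chi\Big)(1-2\lambda_\pi-2\lambda_K)+\chi'\tau_P .
\tag{2.10}
$$

**The photon loop.** Let $I(x_1,x_2)$ be the integral (2.1) with $\mathcal F/(t_1t_2)$ replaced by $1/[(t_1-x_1)(t_2-x_2)]$. Feynman parameters with $u+v+w=1$ give

$$
\begin{aligned}
I(x_1,x_2)&=-\frac3{2\epsilon}+1+\int du\,dv\Big[3\ln\frac\Delta{\mu^2}-\frac{w^2(s-4m^2)}{2\Delta}\Big],\\
\Delta&=ux_1+vx_2-uvs+w^2m^2-i0 .
\end{aligned}
\tag{2.11}
$$

We need $K(x)=I(x,0)+3/(2\epsilon)$.

At $s=m=0$, eq. (2.11) gives $K=\frac32L_x-\frac54$, where $L_x=\ln(x/\mu^2)$. For the mass dependence at $s=0$, substitute $u=\rho^2(1-\omega)$ and $w=\rho\omega$. The Jacobian is $\rho^2(2-\omega)$, and the integrand depends only on $Q_\omega^2=m^2\omega^2/(1-\omega)$. After one integration by parts the mass-dependent term is

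$$
\kappa(x)=\int_0^1d\omega\,\frac{(2-\omega)(9+\omega)}{6\omega}\,\frac{Q_\omega^2}{x+Q_\omega^2},
\tag{2.12}
$$

which evaluates to the expression in (2.9).

As a function of $s$, $K$ is analytic except on $s\ge x$ and grows only logarithmically. On the cut, $\Delta$ can be negative only for $v>z\equiv x/s$. The substitution $v=z+(1-z)v'$, $(u,w)=(1-z)(u',w')$ turns $\Delta$ into $(1-z)^2(w'^2m^2-u'v's)$. Therefore

$$
{\rm Im}\,I(x,0)=(1-x/s)^2\,{\rm Im}\,I(0,0),
$$

a factor familiar from unitarity [6,13]. A once-subtracted dispersion relation then gives

$$
K(x)=\frac32L_x-\frac54+\kappa(x)-s\int_x^\infty dt\,\Big(1-\frac xt\Big)^2\frac{h(t)}{t(t-s-i0)} .
\tag{2.13}
$$

The term $bt_1$ in (2.2) cancels one photon propagator and leaves

$$
A[t_1]=-\Gamma(\epsilon)\Big(\frac{\mu^2e^{\gamma_E}}{m^2}\Big)^{\epsilon}\Big[\frac{m^2}{1-\epsilon}+\frac{4m^2-s}{6-4\epsilon}\Big]=T-\frac a\epsilon .
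$$

At large $x$, the last two terms of (2.13) tend to $\frac{m^2}x\big(\frac53\ln\frac x{m^2}-\frac{17}{18}\big)$ and $-\frac s{6x}\big(\ln\frac x{m^2}+\frac{11}6\big)$. Thus

$$
K(x)+\frac Tx=\frac32L_x-\frac54+\frac1x\Big(aL_x-\frac{86m^2+7s}{36}\Big)+O\Big(\frac{\ln x}{x^2}\Big).
\tag{2.14}
$$

**Renormalisation.** By partial fractions, the two $f$ terms in (2.2) contribute

$$
2bA[t_1]-2N\sum_j\int_{4M_j^2}^\infty dx\,\sigma_j^3\Big(I(x,0)+\frac{A[t_1]}x\Big).
\tag{2.15}
$$

Split the integral at a large value $X$. Above $X$, the large-mass expansion of the bracket is $x^{-\epsilon}[c_0+(c_1s+c_2m^2)/x]$, with mass-independent $c_i$, plus terms whose integral vanishes as $X\to\infty$. Since $\sigma_j^3=1-6M_j^2/x+\dots$, this region gives a polynomial of first degree in $s$, $m^2$ and $M_j^2$.

Below $X$ we expand in $\epsilon$. Up to terms polynomial in $M_j^2$,

$$
\begin{aligned}
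\int^X\sigma_j^3\,dx&\simeq6M_j^2L_j,&\int^X\sigma_j^3L_x\,dx&\simeq3M_j^2(L_j^2+2L_j),\\
\int^X\sigma_j^3\,\frac{dx}x&\simeq-L_j,&\int^X\sigma_j^3L_x\frac{dx}x&\simeq-\tfrac12L_j^2-\tfrac83L_j .
\end{aligned}
\tag{2.16}
$$

Apart from polynomials, the residue of the $1/\epsilon$ pole in (2.15) is then

$$
-2a\,[\,b+N(L_\pi+L_K)\,]+3(\lambda_\pi+\lambda_K).
$$

The first term is itself a polynomial, by the property of $b$ stated below (2.2). The second cancels against (2.10).

For the finite part, add and subtract the right side of (2.14) under the integral. The added terms are integrated with (2.16), and together with (2.10) they give the explicit logarithms in (2.7). The subtracted integral converges as $X\to\infty$. On exchanging the $x$ and $t$ integrations it becomes (2.8), with

$$
tW_j(t)=\int_{4M_j^2}^t dx\,\sigma_j^3(x)\,(1-x/t)^2 .
$$

The dependence on $X$ cancels between the two regions, and the remaining polynomial is absorbed in $C_P+Cm^2$. This establishes (2.7), which also defines the finite parts of these couplings.

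**Checks.** The nonlocal pole cancels for pion and kaon loops and for both mesons. These are four conditions, and all are met with no divergence in $\chi'$. In particular, $\chi_1-2\chi_2$ is independent of the subtraction point.

For two flavours, multiply (2.7) by $F/F_\pi=1+\lambda_\pi+\dots$ to restore the normalisation of [4], and recall that $b$ contains $-NL_\pi$. The coefficient of $\ln^2\mu^2$ is then

$$
-Na=\frac{M_\pi^2-10m^2}{36(4\pi F)^2},
$$

in agreement with eq. (52) of [4]. Eqs. (2.11) and (2.13) also reproduce the vector-dominance mass correction $\frac s{3M_V^2}\big(\ln\frac{M_V^2}{m^2}+\frac56\big)$ found in [6].

**Data.** LHCb has measured ${\rm Br}(\eta\to\mu^+\mu^-)=(5.02\pm0.35)\times10^{-6}$ [14]. From (2.7), ${\rm Im}\,A=-\pi h(s)[1-2NsW_\pi(s)]$, which is $-5.46$ for this mode. Including the $\rho$ resonance changes it to $-5.44$ [5], and we use the latter value. With ${\rm Br}(\eta\to\gamma\gamma)=0.3936$ we find

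$$
|{\rm Re}\,A_\mu|=2.20^{+0.49}_{-0.63}.
\tag{2.17}
$$

Form factor calculations favour the negative sign [5,6].

## 3. Decays to $e^+e^-$

For $\pi^0\to e^+e^-$ two flavours suffice, and $\chi'$ drops out. We write $M=M_\pi$ and neglect powers of $m_e$. Expanding (2.8) in $s$ gives

$$
\Phi_\pi=-4M^2\sum_{n\ge2}\Big(\frac s{4M^2}\Big)^n\Big[\ln\frac{4M^2}{m_e^2}-\frac{d}{dn}\Big]\frac{B(n-1,\frac52)}{n(n+1)(n+2)},
\tag{3.1}
$$

where $B$ is the beta function. The series converges rapidly at $s=M^2$, and

$$
\begin{aligned}
A-A_0={}&C_\pi+\frac{bM^2}3\Big(\ln\frac{\mu^2}{m_e^2}+\frac23\Big)\\
&-NM^2\Big[\frac{55}6L_\pi^2+\Big(12\chi+\frac{77}{18}\Big)L_\pi-0.0086\ln\frac{M^2}{m_e^2}-0.035\Big].
\end{aligned}
\tag{3.2}
$$

All nonanalytic quark mass dependence at this order is thus fixed by $\chi$ and the slope.

Take $\mu=0.77$ GeV, $F=92.3$ MeV, $bM^2=0.0315$ [15] and $\chi=2.5$. The slope term is $0.16$, the double logarithm is $-0.25$, and the single logarithm is $+0.27$. The sum, $0.18$, is 0.9% in the rate and about twice the estimate $0.081$ of [4]. That estimate used $\ln^2(\mu^2/m_e^2)$, whereas the full correction is only linear in $\ln m_e$. The effective coupling $2.69(10)$ obtained in [7] from the leading-order formula corresponds to $\chi+C_\pi=2.51(10)$.

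**An exact relation for the $\eta$.** In the difference of the two $\eta$ amplitudes, $\chi$, $\chi'$ and $C_\eta$ all cancel. This difference can be found without expanding in $M_\eta^2$. From here on $\mathcal F$ is the exact form factor. Define $f$ and $G$ by

$$
f(t)=\mathcal F(t,0)-1,\qquad \mathcal F(t_1,t_2)=1+f(t_1)+f(t_2)+t_1t_2\,G(t_1,t_2).
\tag{3.3}
$$

By construction $G$ has no pole at $t_1=0$ or $t_2=0$. We use the standard dispersion relation [16]

$$
f(t)=\frac t\pi\int_{4M_\pi^2}^\infty\frac{{\rm Im}f(x)\,dx}{x(x-t)},
$$

and the fact that $M_\eta<4M_{\pi^\pm}$. Then, to all orders in the strong interaction,

$$
\boxed{A_e-A_\mu=(A_{0,e}-A_{0,\mu})+(S_e-S_\mu)+R .}
\tag{3.4}
$$

The first bracket is a known number. The second involves only the singly virtual form factor, in the spacelike and Dalitz regions:

$$
\begin{aligned}
S_\ell={}&\int_0^1d\omega\,\frac{(2-\omega)(9+\omega)}{3\omega}\,f(-Q_\omega^2)\\
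&+2\int_0^1dz\,\frac{(1-z)^2}z\int_0^1d\xi\,\frac{f(zs)-f(t_\xi)}{1-\beta^2\xi^2},\qquad t_\xi=-\frac{4m^2z\xi^2}{1-\xi^2}.
\end{aligned}
\tag{3.5}
$$

The remainder is an integral over a Euclidean momentum $l=(\mathbf l,l_4)$:

$$
R=-\frac2{\pi^2}\int d^4l\;G(t_+,t_-)\,\frac{\mathbf l^2}D\int_0^1d\xi\Big[\frac1{1-\beta_e^2\zeta^2\xi^2}-\frac1{1-\beta_\mu^2\zeta^2\xi^2}\Big].
\tag{3.6}
$$

Here $D=l^2+s/4$, $\zeta=\sqrt s\,|\mathbf l|/D\le1$ and $t_\pm=s/4-l^2\pm i\sqrt s\,l_4$.

To prove this, insert (3.3) in (2.1). In the $\eta$ rest frame the electron and muon integrands differ only through $\mathbf p$, and their difference converges term by term. The constant term of (3.3) gives the first bracket of (3.4).

The $f$ terms give $-\frac2\pi\int\frac{dx}x\,{\rm Im}f(x)\,[K_e(x)-K_\mu(x)]$. In (2.13) the part $\frac32L_x-\frac54$ cancels between the leptons, and (2.12) gives the first line of (3.5). In the last term of (2.13) we set $t=x/z$ and use (2.5) in the form

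$$
\frac{s\,h(x/z)}{x-zs}=\frac1z\int_0^1\frac{d\xi}{1-\beta^2\xi^2}\Big[\frac{zs}{x-zs}-\frac{t_\xi}{x-t_\xi}\Big].
$$

The $x$ integral then gives the second line of (3.5).

In the $G$ term put $k=q/2+l$ and hold $\mathbf l$ fixed. Inserting states between the two electromagnetic currents shows that $\mathcal F$ is singular only at

$$
l_0=\pm(E-M_\eta/2-i0),\qquad E\ge\sqrt{4M_\pi^2+\mathbf l^2}.
$$

The singularities of $f(t_1)$ and $f(t_2)$ lie on the same two half-lines. Since $M_\eta<4M_\pi$, none of them obstructs the rotation $l_0=il_4$. The lepton poles do not obstruct it either, and there are no photon poles. After the rotation, the numerator of (2.1) is $-s\,\mathbf l^2$ and the lepton denominator is $-(D-2\,\mathbf l\cdot\mathbf p)$, with $|\mathbf p|=\beta\sqrt s/2$. Averaging over the direction of $\mathbf l$ gives (3.6) and completes the proof.

**A bound on the remainder.** The bracket in (3.6) is positive because $\beta_e>\beta_\mu$, so any pointwise bound on $G$ is a bound on $R$. A product of poles of mass $\Lambda$ has $G_\Lambda=1/|\Lambda^2-t_+|^2>0$. Therefore

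$$
|G-G_\Lambda|\le\delta\,G_\Lambda\quad\Longrightarrow\quad|R-R_\Lambda|\le\delta\,|R_\Lambda|,
\tag{3.7}
$$

where $R_\Lambda=I_e(\Lambda^2,\Lambda^2)-I_\mu(\Lambda^2,\Lambda^2)$. With $r=s/\Lambda^2$, eq. (2.11) gives

$$
R_\Lambda=-\frac{m_\mu^2}{\Lambda^2}\Big[\frac53+\frac r2\Big(\ln\frac{\Lambda^2}{m_\mu^2}-\frac{35}{18}\Big)+O\Big(r^2,\ \frac{m_\mu^2}{\Lambda^2}\ln\frac{\Lambda^2}{m_\mu^2}\Big)\Big].
\tag{3.8}
$$

The doubly virtual function thus enters the difference with a factor $m_\mu^2/\Lambda^2\simeq0.02$. It enters each amplitude separately with no such suppression.

We take $\delta=1$. This is an assumption, but a weak one. The ratio $G/G_\Lambda$ tends to 1 at large momentum because the form factor vanishes there, and the range adopted for it at the origin in [5] is 1 to 2.

**Numerical results.** Eq. (2.4) gives ${\rm Re}(A_{0,e}-A_{0,\mu})=29.867$. Experiments report their Dalitz spectra as fits to $f(t)=t/(\Lambda^2-t)$. NA60, A2 and BESIII find $\Lambda^{-2}=1.934(84)$, $1.97(11)$ and $1.707(81)\ {\rm GeV}^{-2}$ [17]. The weighted mean is $1.85(8)\ {\rm GeV}^{-2}$, with the error scaled by 1.6.

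For this form of $f$, $S_e-S_\mu=2[K_\mu(\Lambda^2)-K_e(\Lambda^2)]$, so that

$$
\begin{aligned}
S_e-S_\mu&=\Big[\frac32-\frac1r-\Big(1-\frac1r\Big)^2\ln(1-r)\Big]\ln\frac{m_\mu^2}{m_e^2}+2\kappa_\mu(\Lambda^2)-0.010\\
&=2.334+0.238-0.010 .
\end{aligned}
$$

The last term comes from the $m_\mu^2/t$ corrections to $h(t)$. With $R_\Lambda\simeq-0.045$,

$$
{\rm Re}\,A_e-{\rm Re}\,A_\mu=32.38\pm0.13\pm0.045 .
\tag{3.9}
$$

The first error comes from the measured slope, and the second is the bound (3.7). The contribution of $Z$ exchange is the same for both leptons [8] and cancels.

Combining (3.9) with (2.17) and ${\rm Im}\,A_e=-21.81$ [5], we find

$$
{\rm Br}(\eta\to e^+e^-)=
\begin{cases}
(5.13^{+0.14}_{-0.11}\pm0.03\pm0.01)\times10^{-9},&{\rm Re}\,A_\mu<0,\\[3pt]
(6.18^{+0.12}_{-0.16}\pm0.03\pm0.01)\times10^{-9},&{\rm Re}\,A_\mu>0.
\end{cases}
\tag{3.10}
$$

The three errors come from $\eta\to\mu^+\mu^-$, the slope and the doubly virtual form factor. The first solution agrees with [8] within two standard deviations. The leading-order relation would put it about 10% lower. The present experimental limit is $2.2\times10^{-7}$ [18].

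In (3.10) the uncertainty from the doubly virtual form factor is at most 0.2% for $\delta\le1$. This compares with the 25% truncation error estimated in [1] and the 0.7% form factor error of [8]. Our total error is still larger than that of [8], because it is set by the $\eta\to\mu^+\mu^-$ measurement. The quoted slope error assumes the pole shape used by the experiments, and (3.5) allows that assumption to be removed with better spectra. QED corrections [3] must be applied separately, as they must in [7,8].

For $\pi^0\to e^+e^-$ we have determined the next order of the amplitude but have not reduced the numerical error of [7]. Eq. (2.7) shows that relating this mode to the $\eta$ modes beyond leading order requires the additional constants $\chi'$ and $C_\eta-C_\pi$.
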